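# Codes over Graphs with Singleton Redundancy at Every Rate for Almost All Node Failures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A code over graphs stores a symbol on every edge and self-loop of a complete graph on $n$ nodes. When $\rho$ nodes fail, $n\rho-\binom{\rho}{2}$ symbols are erased, so at least this much redundancy is needed. We show that exactly this redundancy corrects almost all failure sets, at every rate and over every finite field, including the binary one. If $k=n-\rho$ nodes survive, the uncorrected fraction is at most $2^{-k^{1-o(1)}}$, independently of $n$. For a fixed field and unbounded length, this is best possible up to the $o(1)$ term. For arrays of dimension at least four, the method leaves no exceptions. It gives binary codes that meet the Singleton bound with equality against every pattern of hyperplane erasures, provided that $k\ge(\log n)^{1+\epsilon}$.

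## I. Introduction

In some storage systems the data belongs to the links between units, and a unit that fails takes all of its links with it. Yohananov and Yaakobi [1] modeled such systems by *codes over graphs*. A codeword labels the $\binom{n+1}{2}$ edges of a complete undirected graph with self-loops, and a failed node erases every edge that touches it. In array terms, this is the symmetric version of Roth's crisscross model [3].

The Singleton bound states that recovering from $\rho$ failures requires $n\rho-\binom\rho2$ redundancy symbols. Symmetric products of MDS codes attain it over fields of size at least $n-1$ [1]. The central question in [1] and [2] is whether small fields, and above all the binary field, can do the same.

Algebraic binary constructions reach the bound only for very few failures. Yohananov, Efron, and Yaakobi [2] attained it for $\rho=2$ at prime lengths, and came within one bit of it for $\rho=3$. Schmidt's symmetric rank-metric codes [4] exceed it by $\binom\rho2$ bits. Zabokritskiy (Yohananov) [5] recently reduced this excess to $\binom{\rho-1}{2}$ for $\rho\le(n+1)/2$ and suitable primes $n$, and found optimal triple-node codes of lengths $6,8,10,12$.

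Probabilistic and asymptotic constructions cover all rates, but they leave some slack. Kopparty, Potukuchi, and Sha [6] showed that random linear codes come within $O(n)$ bits of the bound. Chen, Cheraghchi, and Shagrithaya [7] gave explicit codes over graphs. They also studied ensembles in which each erasure pattern is corrected by most of the codes. That guarantee is the closest to ours, but their ensembles have a constant gap to capacity.

Without slack, even typical failures are hard to correct. A random binary linear code with Singleton redundancy fails on about $71\%$ of the failure sets. Every long binary linear code in the Hamming metric with Singleton redundancy fails on a constant fraction of them (see Section V).

In this paper we show that codes over graphs need no slack. Let $k=n-\rho$ and
$$\kappa(k)=k\cdot2^{-3\sqrt{\log k}}.$$
For every $q$, every $k$ above an absolute constant, and every $n\ge k$, we construct a linear code over $\mathbb F_q$ with redundancy exactly $n\rho-\binom\rho2$. It corrects all but a $2^{-\kappa(k)}$ fraction of the failure sets. Alternatively, it can be made to correct every member of any prescribed list of fewer than $2^{\kappa(k)}$ failure sets. For arrays of dimension at least four, such a list can contain all the patterns. For graphs at constant rate it cannot, and we do not settle that worst-case question.

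Random checks succeed over a large field, and $s$ copies of a linear problem form one problem over an extension of degree $s$. A graph supplies only one copy. We therefore borrow $t$ more, solve $t+1$ copies together, and are left with $t$ copies of a related problem. This use of coprime degrees resembles the transfer arguments of algebra. Most of the work lies in borrowing the copies from the graph itself without wasting a single check.

Section II sets up the notation. Section III carries out the borrowing when auxiliary columns are available, and Section IV produces such columns from two copies of a problem. Section V presents the codes over graphs and a lower bound on their failure fraction. Section VI treats multidimensional arrays, and Section VII concludes.

## II. Definitions and Preliminaries

We write $[n]=\{0,\dots,n-1\}$, and logarithms are binary. A *graph* over $\mathbb F_q$ is a labeling $(e_{i,j})_{0\le i\le j<n}$. A code *corrects* a failure set if its codewords are determined by the edges inside the set $K$ of surviving nodes. Singleton redundancy corresponds to dimension $\binom{k+1}{2}$, where $k=|K|$.

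Fix an integer $\lambda\ge16$ and put
$$\eta=2^{1-\lambda},\qquad t=2^{\lceil\sqrt{\log\lambda}\,\rceil},\qquad B=8t^2\lambda,\qquad \ell=\lceil\log\lambda\rceil+1.$$
For a finite field $\mathbb F$, let $b=\log|\mathbb F|$ and $h=h(\mathbb F)=\lceil\lambda/b\rceil$. The field is *large* if $h=1$. Otherwise $b<\lambda$ and $hb<2\lambda$.

Let $Y$ be a fixed $g$-dimensional subspace of an $\mathbb F$-space $V$. By a union bound over lines, and by duality, each of the following events has probability at most
$$|\mathbb F|^{-e}/(|\mathbb F|-1).\tag{1}$$

- A uniform $(g+e)\times g$ matrix has rank less than $g$.
- A uniform subspace of codimension $g+e$ meets $Y$ nontrivially.
- A uniform subspace of codimension $g-e$ does not span $V$ together with $Y$.

The bound (1) is at most $\eta/2$ if $e\ge h$. It is at most $\eta$ if $\mathbb F$ is large.

A *problem* is a subspace $X$ of a fixed ambient space, where $X$ depends on a hidden parameter but $\dim X$ does not. A *check* is a homogeneous linear equation on the ambient space. The problem is *$\epsilon$-solvable* if there is a distribution on lists of exactly $\dim X$ checks with the following property: for each value of the parameter, with probability at least $1-\epsilon$, no nonzero vector of $X$ satisfies all the checks.

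When we combine solutions, we draw their checks independently and add their failure probabilities. A check over an extension of degree $s$ counts as $s$ checks over $\mathbb F$.

The hidden parameter will be a $g$-dimensional subspace $Y\subseteq V=\mathbb F^w$, possibly together with a $g'$-dimensional subspace $Y'\subseteq V'=\mathbb F^{w'}$. The dimensions are known. We use four problems.

| Shape | Cross space | Its dimension | Overlap space | Its dimension |
|---|---|---|---|---|
| Symmetric | $Y\cdot V\subseteq S^2V$ | $gw-\binom g2$ | $\mathrm{Alt}(Y)\subseteq V\otimes V$ | $\binom g2$ |
| Rectangular | $Y\otimes V'+V\otimes Y'$ | $gw'+g'w-gg'$ | $Y\otimes Y'$ | $gg'$ |

Here $S^2V$ is the space of quadratic forms in $w$ variables, that is, square matrices modulo alternating matrices. The space $\mathrm{Alt}(Y)$ consists of the alternating matrices with columns in $Y$. Alternating matrices have zero diagonal in every characteristic.

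Let the columns of $y$ and $y'$ be bases of $Y$ and $Y'$. A vector of the cross space is represented by $yu^T$ in the symmetric shape, and by $yu'^T+uy'^T$ in the rectangular shape. Extending $y,y'$ to bases of $V,V'$ shows that
$$\begin{aligned}yu^T\text{ is alternating}&\iff u=y\Gamma\text{ for an alternating }\Gamma,\\ yu'^T+uy'^T=0&\iff u=y\Gamma,\ u'=-y'\Gamma^T\text{ for some }\Gamma.\end{aligned}\tag{2}$$
Thus the natural map $\phi$ onto the cross space, from $Y\otimes V$ or from $(Y\otimes V')\oplus(V\otimes Y')$, has the overlap space as its kernel. In the rectangular shape we identify a kernel element $(x,-x)$ with $x$.

For each of the four problems, $s$ copies with the same hidden parameter form one problem of the same kind over the extension of degree $s$.

A problem $X$ *with $L$ columns* is $X\oplus Y^L$. In the rectangular shape, columns are supplied on both sides, from $Y$ and from $Y'$. Conditions stated for one side are always required of the other as well. A problem is *roomy* if $g\ge2h$ and $w-g\ge2h$.

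**Claim 1.** *If $L\ge h$, then $Y^L\subseteq V^L$ is $\eta$-solvable.*

*Proof:* Over the extension of degree $L$, which is large, $Y^L$ is a subspace of dimension $g$. Take $g$ uniform checks over that field and apply (1). ∎

**Claim 2.** *Over a large field, each of the four problems is $2\eta$-solvable.*

*Proof:* A uniform subspace $V_1$ of codimension $g$ is a complement of $Y$, except with probability $\eta$. Choose $V_1'$ similarly. For a cross space, require membership in $S^2V_1$ or in $V_1\otimes V_1'$. For an overlap space, require the image in $\mathrm{Alt}(V/V_1)$ or in $(V/V_1)\otimes(V'/V_1')$ to vanish. ∎

Over a smaller field, random checks can still shrink a problem. The next claim is proved in the Appendix.

**Claim 3.** *For a roomy problem $X$ with $L$ columns, there are random checks and a random linear map $\pi$ with the following property. For each hidden parameter, except with probability $4\eta$, the map $\pi$ sends the vectors that satisfy the checks injectively into a problem of the same kind with $g=h$, $w=2h$, and $L$ columns. The number of checks is the difference between the dimensions of the two problems.*

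## III. Exact Checks with Auxiliary Columns

In this section we show that a modest supply of columns makes all four problems solvable over any field.

**Lemma 1.** *A roomy cross space or overlap space with at least $B/b$ columns is $6t\eta$-solvable.*

*Proof:* Let $j\ge0$ be least such that $t^jb\ge\lambda$. The choice of $t$ gives $2^j\le t$. We prove by induction on $j$ that there is a number $L_0=L_0(\mathbb F)$ with
$$bL_0\le4t\lambda(2^j-1)\tag{3}$$
such that every roomy problem with exactly $L_0$ columns is $(6\cdot2^j-4)\eta$-solvable. For $j=0$, take $L_0=0$ and use Claim 2.

Let $j\ge1$, so that $h\ge2$. Let $\mathbb F'$ and $\mathbb F''$ be the extensions of degrees $t$ and $t+1$, and set
$$L_0=2ht+tL_0(\mathbb F')+(t+1)L_0(\mathbb F'').$$
Then $bL_0\le4t\lambda+8t\lambda(2^{j-1}-1)$, which is (3).

Apply Claim 3 to reach $g=h$ and $w=2h$. Since $2\lceil h/t\rceil\le h$, these dimensions are roomy over both extensions. Let $x$ be the unknown vector of the reduced problem. Divide $2ht$ of the columns into $t$ groups $c_1,\dots,c_t$ of $2h$ columns each. Every $c_i$ is an element of the domain of $\phi$. The other columns supply $L_0(\mathbb F')$ columns over $\mathbb F'$ and $L_0(\mathbb F'')$ columns over $\mathbb F''$, which we use in the two inductive calls below.

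1. Suppose $x$ lies in a cross space. Then $(x,\phi(c_1),\dots,\phi(c_t))$ lies in a cross space over $\mathbb F''$, and the inductive checks force it to vanish. Hence $(c_1,\dots,c_t)$ lies in an overlap space over $\mathbb F'$, and a second set of inductive checks forces it to vanish.
2. Suppose $x$ lies in an overlap space. Treat $(\phi(c_1),\dots,\phi(c_t))$ as a vector of a cross space over $\mathbb F'$. Once it vanishes, treat $(x,c_1,\dots,c_t)$ as a vector of an overlap space over $\mathbb F''$.

In both cases $x$ and all the columns vanish. The number of checks is correct, because the dimension of the domain of $\phi$ is the sum of the cross and overlap dimensions. The failure probability is at most $4\eta+2(6\cdot2^{j-1}-4)\eta=(6\cdot2^j-4)\eta$. This completes the induction.

By (3), $L_0\le B/(2b)$. So at least $h$ of the given columns remain on each side, and Claim 1 disposes of them. The total failure probability is at most $6t\eta$. ∎

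## IV. Exact Checks for Two Copies

A cross space does not come with auxiliary columns. Each block of $yu'^T+uy'^T$ is a sum of two terms, and one term must be removed before the other can be used. In this section we do so for two copies of the problem.

A solution over the quadratic extension removes the unwanted term, but it exposes columns only in coordinates over that extension. We therefore use slightly different coordinates in the two copies. Subtracting one copy from the other recovers the columns we need.

**Lemma 2.** *Let $X$ be a rectangular cross space with $g,g'\ge2h$ and $w-g,\,w'-g'\ge5\ell B/b$. Then $X\oplus X$, with the same hidden parameter in both copies, is $27t\ell\eta$-solvable.*

*Proof:* Let $i\ge0$ be least such that $2^ib\ge\lambda$, so that $i+1\le\ell$. We prove the lemma with $i+1$ in place of $\ell$, by induction on $i$. Claim 2 covers $i=0$, so assume $i\ge1$.

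Choose uniform subspaces $V_1,V_1'$ of codimensions $g-2h$ and $g'-2h$, and require both matrices to lie in $V_1\otimes V_1'$. Except with probability $\eta$, we have $V_1+Y=V$ and $V_1'+Y'=V'$. In that case $X\cap(V_1\otimes V_1')$ is the cross space of $Y\cap V_1$ and $Y'\cap V_1'$. The numbers $w-g$ and $w'-g'$ are unchanged, and the dimension drops by exactly the number of checks. We may therefore assume $g=g'=2h$. After random changes of basis, we may also assume that $y$ and $y'$ are uniform matrices of full column rank.

Let $\mathbb K$ be the quadratic extension of $\mathbb F$. Put $L=4\lceil B/(2b)\rceil$. Choose $p\in\{2g,2g+1\}$ with $p\equiv w\pmod2$, and let $s=(w-3p-2L)/2$. By pairing coordinates, write each $x\in\mathbb F^w$ in four blocks,
$$x=(x_0,x_1,x_2,x_3)\in\mathbb F^p\times\mathbb K^p\times\mathbb K^s\times\mathbb K^L.$$
For $r\in\{0,1\}$ define
$$T_rx=(x_1+rx_0,\ x_2,\ x_3),$$
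whose blocks keep the numbers $1,2,3$. Define $p',s',T_r'$ in the same way. Subscripts will denote row blocks of matrices, and a pair of superscripts will denote a row block and a column block.

We have $b(3p+g)\le16hb<32\lambda$ and $2bL<4B+8\lambda$. Since $40\lambda\le B$,
$$2b(s-g)=b(w-g)-b(3p+g+2L)\ge5iB,\tag{4}$$
and the same holds for $s'$. By (1), the matrices $y_0,y_0'$ have rank $g$ over $\mathbb F$, and $y_2,y_2'$ have rank $g$ over $\mathbb K$, except with total probability $2\eta$. Conditioning $y,y'$ to have full rank only makes these events more likely. We assume that they hold.

Write the two unknown matrices as $M_r=yu_r'^T+u_ry'^T$, and let $N_r=T_rM_rT_r'^T$. We impose four groups of checks and follow what they imply.

*Step 1.* Both $N_0^{22}$ and $N_1^{22}$ lie in the cross space of $y_2,y_2'$ over $\mathbb K$. By (4), the induction hypothesis provides checks that force both to vanish. By (2), there are matrices $\Lambda_r$ over $\mathbb K$ with $u_{r,2}=y_2\Lambda_r$ and $u_{r,2}'=-y_2'\Lambda_r^T$. Put
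$$v_r=T_ru_r-(T_ry)\Lambda_r,\qquad v_r'=T_r'u_r'+(T_r'y')\Lambda_r^T.$$
Then $v_{r,2}=0$, $v_{r,2}'=0$, and
$$N_r=(T_ry)v_r'^T+v_r(T_r'y')^T.$$

*Step 2.* It follows that
$$N_r^{21}=y_2v_{r,1}'^T,\qquad N_r^{12}=v_{r,1}y_2'^T,$$
$$N_1^{23}-N_0^{23}=y_2(v_{1,3}'-v_{0,3}')^T,\qquad N_1^{32}-N_0^{32}=(v_{1,3}-v_{0,3})y_2'^T.$$
Apply Claim 1 over $\mathbb K$ to these six matrices, transposing where needed. This forces $v_{r,1}=0$ and $v_{r,1}'=0$. It also forces $v_{0,3}=v_{1,3}=:z$ and $v_{0,3}'=v_{1,3}'=:z'$. Consequently,
$$N_1^{13}-N_0^{13}=y_0z'^T,\qquad N_1^{31}-N_0^{31}=zy_0'^T,\qquad N_0^{32}=zy_2'^T.\tag{5}$$
These are the auxiliary columns. Divide the $L$ rows of $z$ and of $z'$ into four equal parts. Each of the four applications of Lemma 1 below uses its own part and forces that part to vanish.

*Step 3.* For each $r$, the block $M_r^{00}$ lies in the cross space of $y_0,y_0'$ over $\mathbb F$, which is roomy. Since $y_0$ and $y_0'$ have entries in $\mathbb F$, one part of the first two matrices in (5) supplies $L/2\ge B/b$ columns over $\mathbb F$ on each side. Lemma 1 forces $M_r^{00}=0$.

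By (2), $u_{r,0}=y_0\Gamma_r$ and $u_{r,0}'=-y_0'\Gamma_r^T$ for a matrix $\Gamma_r$ over $\mathbb F$. Replace $u_r$, $u_r'$, $\Lambda_r$ by $u_r-y\Gamma_r$, $u_r'+y'\Gamma_r^T$, $\Lambda_r-\Gamma_r$. This leaves $M_r,v_r,v_r'$ unchanged and makes $u_{r,0}$ and $u_{r,0}'$ zero.

*Step 4.* Now
$$M_r^{02}=y_0u_{r,2}'^T=-y_0\Lambda_ry_2'^T.$$
This lies in the overlap space of $y_0,y_2'$ over $\mathbb K$, which is roomy by (4). One part of the first and third matrices in (5) supplies $L/4\ge B/(2b)$ columns over $\mathbb K$ on each side. Lemma 1 forces $\Lambda_r=0$.

All four parts of $z$ and $z'$ now vanish. So $v_r$ and $v_r'$ vanish, and hence so do $T_ru_r$ and $T_r'u_r'$. Since $u_{r,0}$ and $u_{r,0}'$ are zero, we get $M_0=M_1=0$.

Counted over $\mathbb F$, the numbers of checks are as follows.

| Source | Number of checks |
|---|---|
| Step 1 | $4g(s+s')-4g^2$ |
| Step 2 | $4g(p+p')+4gL$ |
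| Step 3 | $2g(p+p')-2g^2+2gL$ |
| Step 4 | $4g^2+2gL$ |

Since $w=3p+2s+2L$, and likewise for $w'$, their sum is $2g(w+w')-2g^2=\dim(X\oplus X)$. Apart from the inductive call, the failure probability is at most $(1+2+6+24t)\eta\le27t\eta$. ∎

## V. Codes over Graphs with Singleton Redundancy

In this section we construct the codes. We start from a symmetric product code, as in [1] and [6], and describe it by quadratic forms, as in [5]. The nodes receive three colors, which lets a single graph provide the two copies that Lemma 2 requires.

Let $k$ be sufficiently large, and set
$$m=\lceil0.34k\rceil,\qquad g=3m-k,\qquad\lambda=\lceil2\kappa(k)\rceil.$$
Partition $[m]$ into four sets $I,J,H,H'$ of size at least $\lfloor m/4\rfloor$ each. Then
$$g\ge0.02k,\qquad |I|-g,\ |J|-g\ge0.06k,\qquad5\ell B=O\!\left(k\,2^{-\sqrt{\log k}}\log k\right)=o(k).\tag{6}$$
Since $b\ge1$ and $h\le\lambda$, all the size hypotheses used below hold once $k$ exceeds a constant that does not depend on $q$.

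Let $\mathbb K=\mathbb F_q(\omega)$ be the quadratic extension of $\mathbb F_q$. On $V=(\mathbb F_q^m)^3$ define
$$\Sigma(\xi_1,\xi_2,\xi_3)=\xi_1+\xi_2+\xi_3,\qquad\Omega(\xi_1,\xi_2,\xi_3)=\xi_1+\omega\xi_2+(1+\omega)\xi_3.$$
The map $(\Sigma,\Omega):V\to\mathbb F_q^m\times\mathbb K^m$ is bijective, because $(1,1,1)$, $(1,0,1)$, $(0,1,1)$ are independent over every field. From now on, a set used as a subscript selects rows, and a second set selects columns.

For a quadratic form $f\in S^2V$, let $M$ be the matrix of its polar form $f(x+x')-f(x)-f(x')$, and let $N=\Omega M\Omega^T$. Both depend linearly on $f$.

**Construction 1.** Give each node $i$ an independent uniform color $c\in\{1,2,3\}$ and an independent uniform vector $x_i$ in the $c$th summand of $V$. Associate with $f$ the graph
$$e_{i,i}=f(x_i),\qquad e_{i,j}=f(x_i+x_j)-f(x_i)-f(x_j)\quad(i<j).$$
Independently, draw the following checks on $f$, always for hidden subspaces of dimension $g$.

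(a) The checks of Lemma 2 on $N_{I,J}$, regarded as two matrices over $\mathbb F_q$.

(b) The checks of Lemma 1 for a symmetric cross space over $\mathbb F_q$, on the image of $f$ under $S^2\Sigma_I$. The auxiliary columns are the first $\lfloor|H|/2\rfloor$ columns of $N_{I,H}$, each regarded as two columns over $\mathbb F_q$.

(c) The checks of Lemma 1 for a rectangular overlap space over $\mathbb K$, on $\Sigma_IM\Omega_J^T$. The auxiliary columns are the remaining columns of $N_{I,H}$ on one side and the columns of $N_{J,H'}$ on the other.

(d) The checks of Claim 1 on $\Sigma_IM\Sigma_{[m]\setminus I}^T$.

The code $\mathcal C$ consists of the graphs of all forms that satisfy (a)–(d). If its dimension is not $\binom{k+1}{2}$, replace it by any linear code of that dimension.

**Theorem 3.** *There is an absolute constant $k_0$ such that the following holds for every prime power $q$ and all $n,\rho$ with $k=n-\rho\ge k_0$. The code $\mathcal C$ has redundancy exactly $n\rho-\binom\rho2$, and it corrects each fixed set of $\rho$ failed nodes with probability at least $1-2^{-\kappa(k)}$.*

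*Proof:* The number of checks over $\mathbb F_q$ is
$$\underbrace{2g(|I|+|J|)-2g^2}_{\text{(a)}}+\underbrace{g|I|-\tbinom g2+2g^2+2g(|H|+|H'|)}_{\text{(b) and (c)}}+\underbrace{g(m-|I|)}_{\text{(d)}}=3mg-\tbinom g2.$$
This equals $\binom{3m+1}{2}-\binom{k+1}{2}$. Hence the forms that satisfy the checks make up a space of dimension at least $\binom{k+1}{2}$.

Fix the set $K$ of surviving nodes. We will show that, with the stated probability, no nonzero form in this space has all its edges inside $K$ equal to zero. On that event the code has dimension exactly $\binom{k+1}{2}$, so it is not replaced, and it corrects the failure set.

By Hoeffding's inequality, each color occurs at most $0.337k$ times in $K$, except with probability $2^{-\Omega(k)}$. By (1), the vectors $x_i$, $i\in K$, are then independent, except with probability $2^{-\Omega(k)}$. Condition on the colors and on this event. The annihilator $Y$ of these vectors has dimension $g$. It has a basis matrix $y=\mathrm{diag}(y_1,y_2,y_3)$, and we may take the $y_c$ to be independent uniform matrices of full column rank.

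Put $a=(y_1\,|\,y_2\,|\,y_3)$. The purpose of the colors is the identity
$$\Sigma y=a,\qquad\Omega y=a\mu,\tag{7}$$
where $\mu$ is an invertible diagonal matrix with entries in $\{1,\omega,1+\omega\}$. By (1) and (6), both $a_I$ and $a_J$ have rank $g$, except with probability $2^{-\Omega(k)}$. Assume that they do, and that each of (a)–(d) succeeds for the hidden subspaces spanned by $a_I$ and $a_J$.

Let $f$ satisfy the checks and have zero edges inside $K$. Then $f$ vanishes on the span of the $x_i$, $i\in K$, so $f\in Y\cdot V$. Represent it by $yu^T$. Then $M=yu^T+uy^T$, and (7) gives
$$N=av^T+va^T,\qquad\text{where }v=\Omega u\mu.$$

The matrix $a$ has entries in $\mathbb F_q$. So $N_{I,J}=a_Iv_J^T+v_Ia_J^T$ consists of two vectors from the same rectangular cross space, and (a) forces it to vanish. By (2), $v_I=a_I\Lambda$ and $v_J=-a_J\Lambda^T$ for some $\Lambda$ over $\mathbb K$. Hence
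$$N_{I,H}=a_Iz^T,\qquad N_{J,H'}=a_Jz'^T,$$
where $z=v_H+a_H\Lambda^T$ and $z'=v_{H'}-a_{H'}\Lambda$. The auxiliary columns in (b) and (c) therefore lie in the required subspaces.

The form in (b) is represented by $a_I(\Sigma_Iu)^T$, and (b) forces it to vanish. By (2), $\Sigma_Iu=a_I\Gamma$ for an alternating matrix $\Gamma$ over $\mathbb F_q$. Replace $u$ by $u-y\Gamma$, and accordingly $v$ by $v-a\mu\Gamma\mu$ and $\Lambda$ by $\Lambda-\mu\Gamma\mu$. This preserves $f,z,z'$ and all the relations above, and it makes $\Sigma_Iu=0$. Thus
$$\Sigma_IM\Omega_J^T=a_I\mu^{-1}v_J^T=-a_I\mu^{-1}\Lambda a_J^T.$$
This lies in the overlap space of $a_I,a_J$, so (c) forces $\Lambda=0$.

The checks (b) and (c) also force their auxiliary columns to vanish, so $z$ and $z'$ are zero. Therefore $v=0$ and $\Omega u=0$. Finally, the matrix in (d) equals $a_I(\Sigma_{[m]\setminus I}u)^T$, so (d) gives $\Sigma u=0$. Hence $u=0$ and $f=0$.

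The total failure probability is at most $(27t\ell+12t+1)\eta+2^{-\Omega(k)}$. Since $\eta\le2^{1-2\kappa(k)}$, this is at most $2^{-\kappa(k)}$ for large $k$. ∎

The construction uses only linear algebra over extensions of degree polynomial in $k$. For fixed $q$, the code can therefore be sampled in expected polynomial time, and it is decoded by Gaussian elimination. Averaging and the union bound give the following statements about a single code.

**Corollary 4.** *Let $k=n-\rho\ge k_0$. Over every finite field, each of the following is achieved by some linear code with redundancy exactly $n\rho-\binom\rho2$.*

1. *Failure probability at most $2^{-\kappa(k)}$ under any prescribed distribution on the sets of $\rho$ failed nodes.*
2. *Correction of every member of any prescribed list of fewer than $2^{\kappa(k)}$ such sets.*

When $n$ is large and $\rho\le n2^{-4\sqrt{\log n}}$, the list may contain all $\binom n\rho$ failure sets. For unrestricted $n$, some exceptions are unavoidable, and the exponent $\kappa(k)=k^{1-o(1)}$ is nearly the best possible.

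**Theorem 5.** *Let $k\ge2$ and $\rho\ge4q^k$. Every code of $q^{\binom{k+1}{2}}$ graphs on $k+\rho$ nodes, linear or not, fails on at least a $q^{-k}/4$ fraction of the sets of $\rho$ failed nodes.*

*Proof:* Call a $k$-set *good* if restricting the code to it is injective, and hence bijective. Fix a set $K_0$ of $k-2$ nodes. Form an auxiliary graph on the other $\rho+2$ nodes by joining $i$ and $j$ when $K_0\cup\{i,j\}$ is good.

Consider a clique of size at least two in this graph. The subcode $\mathcal C_0$ that is zero inside $K_0$ then has $q^{2k-1}$ words. For a node $i$ of the clique, let $F_i:\mathcal C_0\to\mathbb F_q^{k-1}$ record its self-loop and its edges to $K_0$. For a uniform word of $\mathcal C_0$, the $F_i$ are uniform and pairwise independent.

As in Rao's bound for orthogonal arrays, the real functions of $F_i$ with mean zero form mutually orthogonal subspaces of $\mathbb R^{\mathcal C_0}$, each of dimension $q^{k-1}-1$. So the clique has at most $q^{2k-1}/(q^{k-1}-1)\le2q^k$ nodes.

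By Turán's theorem, the fraction of nonadjacent pairs is at least
$$\frac1{2q^k}-\frac1{\rho+2}\ge\frac1{4q^k}.$$
Averaging over $K_0$ completes the proof. ∎

For an ordinary linear $[k+\rho,k]_q$ code with $k\ge2$, the same argument bounds the cliques by $q+1$. Such a code fails on at least a $\frac1{q+1}-\frac1{\rho+2}$ fraction of the patterns of $\rho$ erasures. Thus Theorem 3 has no analogue in the Hamming metric.

## VI. Optimal Codes for Multidimensional Arrays

In this section we obtain codes that correct every erasure pattern. We first adapt Construction 1 to rectangular arrays. A set of positions is an *information set* if restricting the code to it is bijective.

**Theorem 6.** *Let $k$ exceed a suitable absolute constant, and let $k\le k'$, $k\le n$, and $k'\le n'$. For every $q$ there is a distribution on $\mathbb F_q$-linear codes of $n\times n'$ arrays, of dimension $kk'$, such that each fixed $k\times k'$ subarray is an information set with probability at least $1-2^{-\kappa(k)}$.*

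*Proof:* Keep $\lambda=\lceil2\kappa(k)\rceil$. Define $m,g,\Sigma,\Omega$ and the vectors $x_i$ for the rows as in Section V. Define their primed versions for the columns independently, using $k'$. Encode a $3m\times3m'$ matrix $M$ as the array $(x_i^TMx_j')$.

Split $[m]$ into nearly equal halves $I,H$, and split $[m']$ into nearly equal halves $J,H'$. With $N=\Omega M\Omega'^T$, impose the checks of:

(a) Lemma 2 on $N_{I,J}$;

(b) Lemma 1 for a rectangular cross space over $\mathbb F_q$, on $\Sigma_IM\Sigma_J'^T$, with half of the columns of $N_{I,H'}$ and of $(N_{H,J})^T$;

(c) Lemma 1 for a rectangular overlap space over $\mathbb K$, on $\Sigma_IM\Omega_J'^T$, with the remaining columns;

(d) Claim 1 on $\Sigma_IM\Sigma_{H'}'^T$ and on $(\Sigma_HM\Sigma_J'^T)^T$.

The number of checks is
$$3(g|J|+g'|I|-gg')+2gg'+3(g|H'|+g'|H|)=9mm'-kk'.$$

Fix a $k\times k'$ subarray. Define $y,a,\mu$ and $y',a',\mu'$ as in the proof of Theorem 3. The same estimates show that, with probability at least $1-2^{-\kappa(k)}$, the matrices $a_I$ and $a_J'$ have full column rank and all the groups of checks succeed. Suppose that $M$ satisfies the checks and that its array vanishes on the subarray. Then $M=yu'^T+uy'^T$, and
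$$N=av'^T+va'^T,\qquad v=\Omega u\mu',\qquad v'=\Omega'u'\mu.$$

By (a), $v_I=a_I\Lambda$ and $v_J'=-a_J'\Lambda^T$ for some $\Lambda$. Hence the auxiliary columns have the required form:
$$N_{I,H'}=a_I(v_{H'}'+a_{H'}'\Lambda^T)^T,\qquad N_{H,J}=(v_H-a_H\Lambda)a_J'^T.$$
By (b) and (2), we may choose $u,u'$ so that $\Sigma_Iu=0$ and $\Sigma_J'u'=0$, and we take $v,v',\Lambda$ for this choice. The matrix in (c) is then $-a_I\mu^{-1}\Lambda a_J'^T$, so $\Lambda=0$. The auxiliary columns vanish as well, so $v$ and $v'$ are zero. Finally, (d) gives $\Sigma u=0$ and $\Sigma'u'=0$. Thus $M=0$, and the conclusion follows as in Theorem 3. ∎

Consider now $d$-dimensional arrays of side $n$ in which $n-k$ hyperplanes are erased in each direction. This includes the failure of $n-k$ nodes in a complete directed hypergraph whose edges are all ordered $d$-tuples. Only $k^d$ entries survive, so the Singleton bound limits the dimension to $k^d$.

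**Theorem 7.** *Let $d\ge4$ and $\epsilon>0$, and let $n$ be sufficiently large in terms of $d$ and $\epsilon$. For every $q$ and every $k$ with $(\log n)^{1+\epsilon}\le k\le n$, there is a linear code in $\mathbb F_q^{[n]^d}$ of dimension exactly $k^d$ in which every $k\times\dots\times k$ subarray is an information set.*

*Proof:* Use the first $\lfloor d/2\rfloor$ coordinates as a row index and the others as a column index. Each subarray becomes a rectangle of size $k^{\lfloor d/2\rfloor}\times k^{\lceil d/2\rceil}$. There are at most $n^{dk}$ of them. Since $\log n\le k^{1/(1+\epsilon)}$, for large $n$ we have
$$\kappa\big(k^{\lfloor d/2\rfloor}\big)\ge k^2\,2^{-3\sqrt{d\log k}}>dk\log n.$$
Theorem 6 and a union bound give a code that works for all the subarrays at once. ∎

## VII. Conclusion

Over every finite field and at every rate, the Singleton redundancy suffices to correct all but a $2^{-k^{1-o(1)}}$ fraction of the node failure sets of a complete graph. For unbounded length, this exponent is nearly optimal. For arrays of dimension at least four, the bound is attained against all patterns once $k\ge(\log n)^{1+\epsilon}$.

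The codes are randomized, and Theorem 3 gives no guarantee on the exceptional failure sets. We leave open whether binary codes over graphs of constant rate can meet the bound with no exceptions. Improving $\kappa(k)$ to $\Omega(k)$ would give such codes for $\rho$ up to a constant fraction of $n$.

## Appendix

*Proof of Claim 3:* Choose a uniform decomposition $V=V_0\oplus\bar V\oplus V_2$ with dimensions $w-g-h$, $2h$, and $g-h$. Since the problem is roomy, $V_0$ and $V_2$ have dimension at least $h$. Put $V_1=V_0\oplus\bar V$, and let $\pi$ be induced by the projection onto $\bar V$. In the rectangular shape, do the same for $V'$.

By (1), we have $V_0\cap Y=0$ and $V_1+Y=V$, except with probability $\eta$ on each side. Then $Y_1=Y\cap V_1$ has dimension $h$, and it projects isomorphically onto a subspace $\bar Y\subseteq\bar V$.

*Columns.* Require each column to lie in $V_1$. This takes $g-h$ checks per column and leaves a vector of $Y_1\cong\bar Y$.

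*Cross spaces.* Require $x\in S^2V_1$. Since $V_1/Y_1\cong V/Y$, what remains is $Y_1\cdot V_1$, and the dimension drops by the number of checks. Put the checks of Claim 1 on the $(\bar V,V_0)$ block of $x$. Their number is $h\dim V_0$, which equals $\dim(Y_1\cdot V_1)-\dim(\bar Y\cdot\bar V)$.

To prove injectivity, represent $x$ by $yu^T$, where $y$ is a basis matrix of $Y_1$. Let $\bar y,\bar u$ be the components in $\bar V$, and let $u_0$ be the component of $u$ in $V_0$. If $\pi(x)=0$, then (2) lets us take $\bar u=0$. The checked block is then $\bar yu_0^T$, so $u_0=0$ and $x=0$.

In the rectangular shape, require $x\in V_1\otimes V_1'$. Then use the same argument with the two blocks $(\bar V,V_0')$ and $(V_0,\bar V')$.

*Overlap spaces.* Require the $(V_2,V_2)$ block of the alternating matrix $x$ to vanish. This takes $\binom{g-h}{2}$ checks. The $g-h$ columns indexed by $V_2$ then lie in $Y_1$, and Claim 1 forces them to vanish with $h(g-h)$ further checks. What remains lies in $\mathrm{Alt}(Y_1)$, on which $\pi$ is injective. The total number of checks is $\binom g2-\binom h2$.

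In the rectangular shape, require the $(V_2,V_2')$ block to vanish. Apply Claim 1 to the columns indexed by $V_2'$ and to the rows indexed by $V_2$. These $gg'-h^2$ checks leave a vector of $Y_1\otimes Y_1'$, on which $\pi$ is injective.

In every case Claim 1 is used at most twice, so the total failure probability is at most $4\eta$. ∎
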